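# Thresholds for shape-constrained e-values under merging and optional stopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blier-Wong and Wang showed that the threshold $1/\alpha$ for a single e-value can be divided by $2$ under unimodality, and by about $e$ under shape conditions on its logarithm. We extend their theorems in two directions.

First, the factor $2$ survives the multiplication of arbitrarily many independent unimodal e-values, although unimodality does not. The threshold $1/(2\alpha)$ remains valid for all sufficiently small $\alpha$. The threshold $1/(2\alpha)+1$ is valid for every $\alpha$, and also for averages. The factor $e$ survives asymptotically.

Second, we find the exact worst-case error under arbitrary optional stopping. With $n$ conditionally unimodal factors and $\alpha\le1/3$, the optimal threshold is $(1-2^{-n})/\alpha$. With conditionally decreasing densities on $(0,\infty)$ and $\alpha\le 1/2$, the optimal anytime-valid threshold is $\sqrt e/(2\alpha)$.

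## 1. Setting and known results

An e-variable is a random variable $E\ge0$ with $\mathbb E E\le1$. Monotonicity is meant in the weak sense, $\gamma\in(0,1)$ throughout, and $\mathrm{Unif}[a,a]=\delta_a$. As in [1], a unimodal law may have an atom at its mode. We use the following classes of e-variables, identified with their laws.

- $\mathsf U$: $E$ is unimodal.
- $\mathsf D$: $E$ has a decreasing density on its support.
- $\mathsf{LD}$: $\log E$ has a decreasing density on its support.
- $\mathsf{LUS}$: $\log E$ is symmetric and unimodal.
- $\mathsf T_\theta$, for $\theta\ge0$: the law is arbitrary on $[0,1]$, and on $(1,\infty)$ it has a density $f$ with $y^{1-\theta}f(y)$ decreasing.
- $\mathsf Z_\theta$, for $\theta>0$: apart from a possible atom at $0$, the law has a density $f$ with $y^{1-\theta}f(y)$ decreasing on $(0,\infty)$. This is the $\theta$-unimodality of Olshen and Savage [2].

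The classes $\mathsf T_1$ and $\mathsf T_0$ are $\mathcal E_{\rm D>1}$ and $\mathcal E_{\rm LD>0}$ of [1]. We allow an atom at zero in $\mathsf T_0$, which changes no supremum below (see Section 5).

Put $R_\gamma(\mathcal E)=\sup_{E\in\mathcal E}\mathbb P(E\ge1/\gamma)$. The main theorems of Blier-Wong and Wang [1, Theorems 2 and 3] give

$$R_\gamma(\mathsf D)=\frac\gamma2,\qquad R_\gamma(\mathsf U)=\max\Big\{\frac\gamma2,\,2\gamma-1\Big\},\qquad R_\gamma(\mathsf T_1)=\frac{\gamma}{1+\sqrt{1-\gamma^2}},\tag{1}$$

$$R_\gamma(\mathsf T_0)=\frac{\gamma}{t_\gamma},\qquad \frac\gamma e\le R_\gamma(\mathsf{LD})=R_\gamma(\mathsf{LUS})\le\frac{\gamma}{e(1-\gamma^2)},\tag{2}$$

where $t_\gamma\in(1,e)$ solves $t(1-\log t)=\gamma$.

For several e-values, the best results I know of are the following.

**Merging.** The bound for $\mathsf U$ is known for independent products when one factor lies in $\mathsf Z_1$, or when all factors are multiplicatively strongly unimodal. It is also known for averages of independent e-variables with log-concave densities [1, Appendix F]. Each of these hypotheses forces the merged variable to be unimodal.

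**Optional stopping.** For independent factors in $\mathsf Z_1$, the bound $\gamma/2$ holds at *predictable* stopping times [1, Theorem 5]. This excludes stopping at the first crossing, and [1] leaves general stopping times open. For them, the available bound over these classes is Ville's bound $\gamma$.

Other recent work makes different assumptions. Shen et al. [3] treat increasing and Lipschitz densities, and their sequential test keeps the boundary $1/\alpha$. Fischer and Ramdas [4] modify the factors using knowledge of the conditional null laws. De la Peña et al. [5] give an identity for the slack in Ville's inequality, which lowers the threshold when its terms can be computed or simulated under the null.

## 2. New results

**Theorem 1 (merging).** Let $E_1,\dots,E_n$ be independent, with $n$ arbitrary.

(a) Suppose every $E_j\in\mathsf U$. Let $M$ be built from them by products and weighted averages with fixed weights, each $E_j$ being used at most once. Then
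$$\mathbb P(M\ge1/\gamma)\le\frac{\gamma(1+\gamma)}2 .$$

(b) There is an absolute constant $\gamma_0>0$, independent of $n$ and of the laws, such that if every $E_j\in\mathsf U$, then
$$\mathbb P(E_1\cdots E_n\ge1/\gamma)\le\frac\gamma2\qquad\text{for all }\gamma\le\gamma_0 .$$

(c) If every $E_j\in\mathsf{LD}\cup\mathsf{LUS}$, then
$$\mathbb P(E_1\cdots E_n\ge1/\gamma)\le\frac\gamma e+\Big(1-\frac1e\Big)\gamma^{4/3}.$$

By (1) and (2), the bound in (b) and the leading constants in (a) and (c) are optimal. Part (a) gives the level-$\alpha$ threshold
$$\frac{1+\sqrt{1+8\alpha}}{4\alpha}<\frac1{2\alpha}+1.$$
At $\alpha=0.05$ this is $10.92$, against $20$ from Markov's inequality. It applies in particular to betting products $\prod_j(1-\lambda_j+\lambda_jE_j)$ with fixed $\lambda_j\in[0,1]$.

For the sequential results, let $M_t=E_1\cdots E_t$ and define
$$R^{(n)}_\gamma(\mathcal E)=\sup\,\mathbb P(M_t\ge1/\gamma\text{ for some finite }t\le n),\qquad 1\le n\le\infty .$$
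The supremum is over all filtrations and adapted sequences such that the conditional law of $E_t$ given $\mathcal F_{t-1}$ lies in $\mathcal E$ almost surely. This is the worst-case error over **all** stopping rules with horizon $n$, and $R^{(1)}_\gamma=R_\gamma$.

**Theorem 2 (unimodal factors).** For every $n\ge1$,
$$R^{(n)}_\gamma(\mathsf U)=\max\Big\{(1-2^{-n})\gamma,\ 1-\frac{1-\gamma}{1-2^{-n}}\Big\}.$$

**Theorem 3 (decreasing tails).** Let $\theta\ge0$ and $\varphi(s)=\int_0^s\big((1-v)^{-1-\theta}-1\big)\,dv$. Set $\varepsilon_0\equiv1$. For $u\in(0,1]$, let $\varepsilon_n(u)\in(0,1)$ be the unique solution of
$$u\,\varepsilon_n(u)+\varphi(\varepsilon_n(u))=\int_0^u\varepsilon_{n-1}(v)\,dv.\tag{3}$$
Then
$$R^{(n)}_\gamma(\mathsf T_\theta)=\gamma\big(1-\varepsilon_n(1-\gamma^{1+\theta})\big).$$
For fixed $\gamma$ and $\theta$, as $n\to\infty$,
$$R^{(n)}_\gamma(\mathsf T_\theta)=\gamma\Big(1-\frac{1-\gamma^{1+\theta}}{2(1+\theta)}\cdot\frac{n+O(1)}{2^{n}}\Big).\tag{4}$$

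The case $n=1$ of Theorems 2 and 3 recovers the formulas for $\mathsf U$, $\mathsf T_1$ and $\mathsf T_0$ in (1) and (2). For these classes, Ville's inequality improves at every finite horizon and is sharp at the infinite horizon. For $\mathsf Z_\theta$, it improves at the infinite horizon too.

**Theorem 4 (an improved Ville inequality).** Let $\theta>0$ and $p=\theta/(1+\theta)$. Put $W_\infty\equiv0$ and, for $0<k<\infty$,
$$W_k(x)=\begin{cases}px/k,&0\le x\le k,\\ 1-(1-p)(k/x)^\theta,&x\ge k.\end{cases}$$
Define
$$\Phi(k)=p\Big(\frac1{1-p}\int_0^1(1-W_k(y))\,\theta y^{\theta-1}dy\Big)^{1/\theta},\qquad k_0=\infty,\quad k_n=\Phi(k_{n-1}).$$
Then $R^{(n)}_\gamma(\mathsf Z_\theta)=W_{k_n}(\gamma)$ for $1\le n\le\infty$, where
$$k_\infty=\lim_n k_n=\exp\Big(-\frac{p^{-\theta}-1-p}{\theta}\Big)\in(p,1].$$
In particular, if the factors have conditionally decreasing densities on $(0,\infty)$, then
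$$\mathbb P(M_t\ge1/\gamma\text{ for some }t)\le\frac{\sqrt e}{2}\,\gamma,$$
and this is sharp for every $\gamma\le e^{-1/2}$.

The anytime-valid constant $p/k_\infty$ is always below $1$, and it tends to $1/e$ as $\theta\downarrow0$. For $\theta=1$ the recursion reads $k_1=1$, $k_{n+1}=k_n(\frac34-\frac12\log k_n)$. The optimal thresholds at $\alpha=0.05$, rounded up, are as follows.

| Horizon $n$ | 1 (from [1]) | 2 | 3 | 4 | $\infty$ |
|---|---|---|---|---|---|
| $\mathsf U$ | 10 | 15 | 17.5 | 18.75 | 20 |
| $\mathsf Z_1$ | 10 | 13.34 | 14.92 | 15.71 | 16.49 |

The proofs use two classical facts [6, Chapter 1].

- **Khinchine's theorem.** A law is unimodal with mode $m$ if and only if it is a mixture of uniform laws on intervals having $m$ as an endpoint. A symmetric unimodal law is a mixture of uniform laws on intervals with the same centre.
- **Wintner's theorem.** A sum of independent symmetric unimodal variables is symmetric and unimodal.

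## 3. Proof of Theorem 1

### 3.1 Part (a)

We replace unimodality by a weaker property that survives merging. Let $\mathcal C$ be the class of laws of variables $Y$ that are conditionally $\mathrm{Unif}[A,B]$ given some random $0\le A\le B$ satisfying
$$\mathbb E\,\frac{A+B}2\le1,\qquad \mathbb E[AB]\le1.\tag{5}$$
The first condition just says $\mathbb EY\le1$.

**Lemma 5.** The class $\mathcal C$ contains $\mathsf U$. It is closed under products and weighted averages of independent variables.

*Proof.* If $Y\in\mathsf U$ has mode $m$, Khinchine's theorem gives $\{A,B\}=\{m,\zeta\}$ for a random $\zeta\ge0$. Then
$$\mathbb E[AB]=m\,\mathbb E\zeta\le\Big(\frac{m+\mathbb E\zeta}2\Big)^2=(\mathbb EY)^2\le1.$$

For closure, the condition on the mean is clear. Take independent representations of $Y_1,Y_2\in\mathcal C$ and condition on their endpoints, so that $Y_j\sim\mathrm{Unif}[a_j,b_j]$.

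*Products.* We claim that $Y_1Y_2$ is a mixture of laws $\mathrm{Unif}[A,B]$ with $AB=a_1b_1a_2b_2$. This is clear if one interval is degenerate. If $a_1=0$, condition on $Y_2$ to obtain $\mathrm{Unif}[0,b_1Y_2]$, and argue likewise if $a_2=0$.

In the remaining case, the density of $Y_1Y_2$ at $y$ is proportional to
$$\int \mathbf 1\{a_1\le s\le b_1,\ a_2\le y/s\le b_2\}\,\frac{ds}s .$$
As a function of $\log y$, this is the convolution of the indicators of $[\log a_1,\log b_1]$ and $[\log a_2,\log b_2]$. It is a trapezoid symmetric about $\frac12\log(a_1b_1a_2b_2)$. So the superlevel sets of the density are intervals whose endpoints have product $a_1b_1a_2b_2$, and the layer-cake formula proves the claim. Averaging over the independent endpoints gives $\mathbb E[AB]\le1$.

*Sums.* Let $s_j$ and $r_j$ be the midpoint and half-length of $[a_j,b_j]$, and put $s=s_1+s_2$. The law of $Y_1+Y_2$ is a mixture of laws $\mathrm{Unif}[s-r,s+r]$ with $0\le r\le s$. Comparing variances gives $\mathbb Er^2=r_1^2+r_2^2$. The mean product of the endpoints is therefore
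$$s^2-r_1^2-r_2^2=a_1b_1+a_2b_2+2s_1s_2 .$$
Apply this to $wY_1$ and $(1-w)Y_2$, and average over the endpoints. The result is $\mathbb E[AB]\le w^2+(1-w)^2+2w(1-w)=1$. ∎

Next, for $0\le a\le b$ and $Y\sim\mathrm{Unif}[a,b]$,
$$\mathbb P(Y\ge1)\le\frac{a+b}4+\frac{ab}2.\tag{6}$$
If $a\ge1$, the right side is at least $1$. If $a<1$ and $b\le1$, the left side is $0$. If $a<1<b$, then
$$\frac{b-1}{b-a}-\frac{a+b}4=\frac{(a+b-2)(a+2-b)}{4(b-a)}.$$
The two factors in the numerator sum to $2a\ge0$, so their product is positive only if both are positive. In that case the first is at most $b-a$, and the second is at most $2a\le2ab$. This proves (6).

By Lemma 5, $M\in\mathcal C$. Apply (6) with $(a,b)=(\gamma A,\gamma B)$ and use (5). This proves (a). ∎

### 3.2 Part (b)

We first describe the near-extremal members of $\mathcal C$. Let $Y_k\in\mathcal C$ have mean one and representation $(A_k,B_k)$. Put $S_k=(A_k+B_k)/2$, and let $Q_k$ be the probability measure $S_k\,d\mathbb P$. We drop the index $k$ where convenient. By (5),
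$$\mathbb E_QA=\mathbb E[AS]\le\mathbb E[AB]\le1.\tag{7}$$
Below, $\mathrm i$ is the imaginary unit and $0^{1+2\mathrm i}=0$.

**Lemma 6.**

(i) If $\mathbb E\sqrt{Y_k}\to0$, then $\limsup_k|\mathbb EY_k^{1+2\mathrm i}|\le2^{-1/2}$.

(ii) If $z_k\to\infty$ and $z_k\mathbb P(Y_k\ge z_k)\ge\frac12$, then $\mathbb E\sqrt{Y_k}\to0$ and $|\mathbb EY_k^{1+2\mathrm i}|\to2^{-1/2}$.

*Proof.* We have $S\le B\le2S$ and $\frac23\sqrt B\le\mathbb E[\sqrt Y\mid A,B]\le\sqrt S$. For every $K>0$, splitting at $S=K$ and using Cauchy–Schwarz gives
$$K^{-1/2}\,Q(S\le K)\le\mathbb E\sqrt S\le Q(S\le K)^{1/2}+K^{-1/2}.$$
Hence $\mathbb E\sqrt{Y_k}\to0$ if and only if $B_k\to\infty$ in $Q_k$-probability.

Suppose this holds. By (7), $A_k/B_k\to0$ in $Q_k$-probability. For $B>0$, direct integration gives
$$\mathbb E[Y^{1+2\mathrm i}\mid A,B]=S\,B^{2\mathrm i}\chi(A/B),\qquad \chi(r)=\frac{1-r^{2+2\mathrm i}}{(1+\mathrm i)(1-r^2)},\quad\chi(1)=1.$$
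Here $|\chi|\le1$, and $\chi(r)\to\chi(0)=1/(1+\mathrm i)$ as $r\to0$. Therefore
$$|\mathbb EY_k^{1+2\mathrm i}|=2^{-1/2}\,|\mathbb E_{Q_k}B_k^{2\mathrm i}|+o(1),\tag{8}$$
which proves (i).

For (ii), write $z\,\mathbb P(Y\ge z)=\mathbb E_QF$ with $F=z\,\mathbb P(Y\ge z\mid A,B)/S$. Markov's inequality gives $F\le1$. Take $z>1$. On $\{A\le\sqrt z\}$, we have $F=0$ if $B\le z$, and $F=2z(B-z)/(B^2-A^2)$ otherwise. On this event, therefore,
$$F\le\frac1{1-1/z}\cdot\frac{2z(B-z)_+}{B^2}=\frac{1-\min\{1,(1-2z/B)^2\}}{2(1-1/z)} .$$
By (7), $Q(A>\sqrt z)\le z^{-1/2}$. The hypothesis $\mathbb E_QF\ge\frac12$ thus forces
$$\mathbb E_{Q_k}\min\{1,(1-2z_k/B_k)^2\}\to0,$$
that is, $B_k/z_k\to2$ in $Q_k$-probability. It follows that $B_k\to\infty$ in $Q_k$-probability and $|\mathbb E_{Q_k}B_k^{2\mathrm i}|\to1$. The first paragraph and (8) finish the proof. ∎

Suppose (b) is false. Then there are $z_k\to\infty$ and finite products $P_k$ of independent variables in $\mathsf U$ with $z_k\mathbb P(P_k\ge z_k)>\frac12$. Dividing each factor by its mean, we may assume that all means equal one. By Lemmas 5 and 6(ii),
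$$h_k:=\mathbb E\sqrt{P_k}\to0,\qquad |\mathbb EP_k^{1+2\mathrm i}|\to2^{-1/2}.\tag{9}$$

Let $E$ be any factor of $P_k$, and let $N$ be the product of the others. Conditioning on $N$ gives
$$\tfrac12<z_k\,\mathbb P(EN\ge z_k)\le\mathbb EN\cdot\sup_{w>0}w\,\mathbb P(E\ge w).$$
So $w\,\mathbb P(E\ge w)>\frac12$ for some $w$, and the formula for $R_\gamma(\mathsf U)$ in (1) forces $w<\frac32$. Every factor therefore satisfies
$$\mathbb E\sqrt E\ge\sqrt w\,\mathbb P(E\ge w)>\frac1{2\sqrt w}>\frac13 .$$

For large $k$, write $P_k=P_k'P_k''$, where $P_k'$ is the shortest initial subproduct with $\mathbb E\sqrt{P_k'}\le\sqrt{h_k}$. By minimality and the last display, $\mathbb E\sqrt{P_k'}>\sqrt{h_k}/3$. Hence $\mathbb E\sqrt{P_k''}<3\sqrt{h_k}$.

Lemma 6(i) now applies to both $P_k'$ and $P_k''$. By independence,
$$|\mathbb EP_k^{1+2\mathrm i}|=|\mathbb E(P_k')^{1+2\mathrm i}|\cdot|\mathbb E(P_k'')^{1+2\mathrm i}|\le\tfrac12+o(1),$$
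contradicting (9). ∎

### 3.3 Part (c)

Let $\log Y$ be uniform on $[\log a,\log b]$, and put $g=\sqrt{ab}$. We claim that
$$\mathbb P(Y\ge1)-\mathbb EY/e\le(1-1/e)\,g^{4/3}.\tag{10}$$
If $g\ge1$, this follows from $\mathbf 1\{y\ge1\}-y/e\le1-1/e$. If $g<1$ and $b\le1$, the left side is negative. Suppose $g<1<b$, and put $\ell=\log(b/a)$.

- If $\ell\ge1$, then $\log b\le b/e$ shows that the left side, $(\log b-(b-a)/e)/\ell$, is at most $a/e\le g^2/e$. This suffices.
- If $\ell<1$, then $\mathbb EY\ge g>e^{-1/2}$ and $\mathbb P(Y\ge1)\le\frac12$. The left side is at most $\frac12-e^{-3/2}<0.28$. The right side exceeds $(1-1/e)e^{-2/3}>0.32$.

This proves (10). We now attach to each factor a centre $G_j$ with $\mathbb EG_j^{4/3}\le1$.

If $E_j\in\mathsf{LUS}$, let $\log G_j$ be the centre of symmetry of $\log E_j$. Then $1\ge\mathbb EE_j=G_j\,\mathbb E\cosh(\log(E_j/G_j))\ge G_j$.

If $E_j\in\mathsf{LD}$, then $\log E_j$ is conditionally uniform on $[\log m,\log m+L_j]$, for a constant $m>0$ and a random $L_j\ge0$. Put $G_j=me^{L_j/2}$ and $\mu=\mathbb E[(e^{L_j}-1)/L_j]$, so that $m\mu=\mathbb EE_j\le1$. Since $(r+1)(2/3)^r\le4/3$ for all integers $r\ge1$, comparing Taylor coefficients gives
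$$e^{2L/3}\le1+\frac43\Big(\frac{e^L-1}{L}-1\Big),\qquad L\ge0 .$$
Hence $\mathbb EG_j^{4/3}\le m^{4/3}\big(1+\frac43(\mu-1)\big)\le(m\mu)^{4/3}\le1$.

Take these representations independent and condition on all the $L_j$. By Wintner's theorem, $\log(\gamma\prod_jE_j)$ is a mixture of uniform laws centred at $\log(\gamma\prod_jG_j)$. Apply (10) with $g=\gamma\prod_jG_j$ and take expectations. ∎

### 3.4 The hypotheses are needed

**Part (b) fails for $\gamma>\frac12$.** Let $s=\gamma^{1/n}$, and give each factor the mean-one unimodal law $(2s-1)\delta_{1/s}+2(1-s)\mathrm{Unif}[0,1/s]$. The product reaches $1/\gamma$ with probability $(2s-1)^n\to\gamma^2$. This limit exceeds $R_\gamma(\mathsf U)$. So products need not be mixtures of unimodal e-variables, and Theorem 1 does not follow from (1) by mixing.

**The class $\mathsf U$ cannot be replaced by $\mathsf T_\theta$.** Fix $z>1/\gamma$. Let $\xi$ have density proportional to $y^{\theta-1}$ on $(1,1+\delta)$, with $\delta=O(1/n)$ chosen so that $\mathbb E\xi=z^{1/n}$. Let each factor be a copy of $\xi$ with probability $z^{-1/n}$, and $0$ otherwise. The product is nonzero with probability $1/z$. On that event it has conditional mean $z$ and conditional variance $O(1/n)$. Letting $n\to\infty$ and then $z\downarrow1/\gamma$ shows that Markov's bound is sharp for such products.

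**Independence cannot be replaced by conditional unimodality.** This follows from Theorem 2, by setting all factors equal to $1$ after the first crossing.

## 4. Proof of Theorem 2

All three sequential theorems use the standard verification argument of gambling theory [7].

**Lemma 7.** Let $V_n:[0,\infty)\to[0,1]$, $n\ge0$, be Borel functions with $V_n(0)=0$, $V_n=1$ on $[1,\infty)$, and $V_0=0$ on $[0,1)$. Suppose that
$$V_n(x)=\max_{E\in\mathcal E}\mathbb EV_{n-1}(xE),\qquad 0<x<1,\ n\ge1,$$
with a maximizing law depending measurably on $x$. Then $R_\gamma^{(n)}(\mathcal E)=V_n(\gamma)$ and $R^{(\infty)}_\gamma(\mathcal E)=\lim_nV_n(\gamma)$.

*Proof.* Let $\tau$ be the first time that $\gamma M_t\ge1$. The process $V_{n-t}(\gamma M_{t\wedge\tau})$, $0\le t\le n$, is a supermartingale starting at $V_n(\gamma)$ and ending at $\mathbf 1\{\tau\le n\}$. It is a martingale when the maximizing laws are used. The infinite horizon follows by monotone convergence. ∎

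For unimodal laws and convex payoffs, the one-step maximum depends on the payoff only through its integral.

**Lemma 8.** Let $V:[0,\infty)\to[0,1]$ be convex on $[0,1)$, with $V(0)=0$ and $V=1$ on $[1,\infty)$. Put $\beta=2\int_0^1(1-V)$. For $0<x<1$,
$$\max\{\mathbb EV(Y):Y\ge0\text{ unimodal},\ \mathbb EY\le x\}=\max\{x/\beta,\ 1-\beta(1-x)\}.$$

*Proof.* Convexity gives $V(y)\le y$, so $1\le\beta\le2$.

*Case 1: $Y$ has mode $0$.* For $b\ge1$,
$$\int_0^bV=b-\frac\beta2\le\frac{b^2}{2\beta}.$$
For $b<1$, the inequality $V(by)\le bV(y)$ on $[0,1)$ gives $\int_0^bV\le b^2\int_0^1V\le b^2/(2\beta)$. Since $Y$ is a mixture of laws $\mathrm{Unif}[0,b]$, we get $\mathbb EV(Y)\le\mathbb EY/\beta\le x/\beta$.

*Case 2: the law of $Y$ on $[0,1)$ has an increasing density.* This covers every mode $m\ge1$. The function $g(s)=1-V(1-s)$ is concave and nonnegative on $(0,1]$, so $g(bs)\ge b\,g(s)$ for $b\in(0,1]$. Therefore
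$$\int_0^bg\ge b^2\int_0^1g=\beta\int_0^bs\,ds .$$
The density of $1-Y$ on $(0,1)$ is decreasing, so it is a mixture of indicators of intervals $(0,b)$. Hence
$$\mathbb E[1-V(Y)]\ge\beta\,\mathbb E(1-Y)_+\ge\beta(1-x).$$

*Case 3: $Y$ has mode $m\in(0,1)$.* Let $f$ be its density away from $m$, and put $c=f(1+)$. Restrict the law to $[0,1]$ and subtract the density $c\,\mathbf 1_{(m,1)}$. What remains is a finite unimodal measure with mode $m$. It is therefore a mixture of the uniform laws $\nu_\zeta$ on the interval between $m$ and $\zeta\in[0,1]$.

The function
$$\zeta\mapsto\int V\,d\nu_\zeta=\int_0^1V(m+u(\zeta-m))\,du$$
is convex on $[0,1]$. Replace each $\nu_\zeta$ by $(1-\zeta)\nu_0+\zeta\nu_1$, and restore the parts that were removed. This preserves mass and mean, and does not decrease $\mathbb EV(Y)$.

The new law has a constant density $c_1$ on $(0,m)$, a constant density $c_2\ge c$ on $(m,1)$, and density $f$ on $(1,\infty)$. It falls under Case 1 if $c_1\ge c_2$, and under Case 2 otherwise.

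*Attainment.* The two linear functions meet at $x^*=\beta/(1+\beta)$, which lies in $[\frac12,\frac\beta2]$.

- For $x\le x^*$, the law $\frac{2x}\beta\,\mathrm{Unif}[0,\beta]+(1-\frac{2x}\beta)\delta_0$ gives $x/\beta$.
- For $x\ge x^*$, the law $2(1-x)\,\mathrm{Unif}[0,1]+(2x-1)\delta_1$ gives $1-\beta(1-x)$.

Both laws are unimodal with mean $x$. ∎

The maximum in Lemma 8 is again convex in $x$ and vanishes at $0$, so the lemma can be iterated from $V_0$. On $[0,1)$ we obtain
$$V_n(x)=\max\{x/\beta_n,\ 1-\beta_n(1-x)\},\qquad\beta_1=2 .$$
The graph of $x-V_n(x)$ over $[0,1]$ is a triangle of height $(\beta_n-1)/(\beta_n+1)$. Hence
$$\beta_{n+1}=1+2\int_0^1(x-V_n(x))\,dx=\frac{2\beta_n}{1+\beta_n}.$$
Thus $1/\beta_{n+1}=\frac12(1+1/\beta_n)$, so $1/\beta_n=1-2^{-n}$. Lemma 7 completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

**The recursion.** The function $\varphi$ increases continuously from $0$ to $\infty$ on $[0,1)$, so (3) has a unique solution. Suppose $\varepsilon_{n-1}$ is positive, continuous and increasing. Then (3) gives $0<\varepsilon_n<\varepsilon_{n-1}$, and implicit differentiation gives
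$$(u+\varphi'(\varepsilon_n))\,\varepsilon_n'=\varepsilon_{n-1}-\varepsilon_n>0.$$
By induction, $c_n(x):=1-\varepsilon_n(1-x^{1+\theta})$ is increasing in both $n$ and $x\in[0,1)$. Put $V_n(x)=x\,c_n(x)$ on $[0,1)$ and $V_n=1$ on $[1,\infty)$.

**Verification.** Fix $x\in(0,1)$, and put
$$c=c_n(x),\qquad u=1-x^{1+\theta},\qquad \Delta(y)=V_{n-1}(y)-cy.$$
By the monotonicity just proved, $\Delta\le0$ on $[0,x]$, and $\Delta(y)/y$ increases on $(x,1)$. On $[1,\infty)$ we have $\Delta(y)=1-cy$. So on $(x,\infty)$ the function $\Delta$ is first nonpositive, then nonnegative, and then nonpositive from $1/c$ onwards. Consequently
$$J(b):=\int_x^b\Delta(y)y^{\theta-1}dy\le\max\{0,J(1/c)\}\qquad(b\ge x).$$

We have $(1+\theta)\int_1^{1/c}(1-cy)y^{\theta-1}dy=\varphi(1-c)$, because both sides vanish at $c=1$ and have the same derivative in $c$. Substituting $v=1-y^{1+\theta}$ on $(x,1)$ and using (3),
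$$(1+\theta)J(1/c)=u\,\varepsilon_n(u)-\int_0^u\varepsilon_{n-1}(v)\,dv+\varphi(\varepsilon_n(u))=0 .$$
Thus $J\le0$.

For $E\in\mathsf T_\theta$, the density of $Y=xE$ on $(x,\infty)$ is a mixture of the functions $y^{\theta-1}\mathbf 1_{(x,b)}(y)$. Hence $\mathbb E\Delta(Y)\le0$, and
$$\mathbb EV_{n-1}(Y)\le c\,\mathbb EY\le V_n(x).$$
For equality, take the law with density proportional to $y^{\theta-1}$ on $(x,1/c)$, whose mean exceeds $x$. Mix it with $\delta_0$ so that the mean becomes $x$. Lemma 7 now gives the exact formula.

If atoms at zero are forbidden, multiply the continuous part of each optimal factor's law by $1-\eta$, and put the remaining mass at $\eta$. The mean stays at most one, and the crossing probability is at least $(1-\eta)^nV_n(\gamma)$. So the supremum is unchanged.

**Asymptotics.** Below, $C$ denotes constants depending only on $\theta$. Put $a=(1+\theta)/2$ and write $\varphi(s)=as^2+\psi(s)$. Then $0\le\psi(s)\le Cs^3$ on $[0,\varepsilon_1(1)]$, an interval containing every $\varepsilon_n(u)$ with $n\ge1$. In terms of $h_n(u)=u+2a\,\varepsilon_n(u)$, equation (3) becomes
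$$h_n(u)^2+4a\,\psi(\varepsilon_n(u))=2\int_0^uh_{n-1}(v)\,dv,\qquad 2a\le h_0\le1+2a.\tag{11}$$

Let $q_n=1-2^{-n}$, so that $2\int_0^uv^{q_{n-1}}dv=u^{2q_n}/q_n$. Dropping $\psi$ in (11), induction gives $h_n(u)\le H_nu^{q_n}$, where $H_0=1+2a$ and $H_n^2=H_{n-1}/q_n$. Moreover,
$$2^n\log H_n=\log H_0-\sum_{j=1}^n2^{j-1}\log(1-2^{-j})=\frac n2+O(1).$$
So $g_n:=h_n/u\ge1$ satisfies
$$\log g_n\le2^{-n}\big(\tfrac n2+\log\tfrac1u+C\big).\tag{12}$$

In particular, $g_n\le Cu^{-1/2}$ for $n\ge1$. Using $g-1\le g\log g$, we get, uniformly in $u\in(0,1]$,
$$\frac{4a\,\psi(\varepsilon_n)}{h_n^2}\le Cu\,\frac{(g_n-1)^3}{g_n^2}\le Cu\,g_n\log^3g_n\le Cn^38^{-n}=:\eta_n .$$
Hence $(1+\eta_n)h_n^2\ge2\int_0^uh_{n-1}$. The same induction gives $h_n(u)\ge\tilde H_nu^{q_n}$, where $\tilde H_0=2a$ and $\tilde H_n^2=\tilde H_{n-1}/(q_n(1+\eta_n))$.

Since $\sum_n2^n\eta_n<\infty$, we again have $2^n\log\tilde H_n=n/2+O(1)$. Together with (12), this shows
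$$\log\Big(1+\frac{(1+\theta)\,\varepsilon_n(u)}u\Big)=2^{-n}\Big(\frac n2+\log\frac1u+O(1)\Big).$$
Fixing $u=1-\gamma^{1+\theta}$ yields (4). ∎

## 6. Proof of Theorem 4

For finite $k$, the linear piece of $W_k$ is the tangent at $x=k$ to the concave function $1-(1-p)(k/x)^\theta$. So $W_k$ is concave and increasing, and it dominates that function on $(0,\infty)$. Also $W_k(x)=W_1(x/k)$ decreases in $k$. Put
$$K(k)=\int_0^1(1-W_k(y))\,\theta y^{\theta-1}dy,\qquad\text{so that}\qquad K(k)=(1-p)\big(\Phi(k)/p\big)^\theta .$$

**The fixed point.** The map $\Phi$ is continuous and increasing. The ratio $\Phi(k)/k$ is strictly decreasing, because
$$K(k)/k^\theta=\int_0^{1/k}(1-W_1(v))\,\theta v^{\theta-1}dv .$$
Thus $\Phi$ has at most one positive fixed point. For $k\le1$, direct integration gives
$$\Phi(k)=pk\,\big(1+p+\theta\log(1/k)\big)^{1/\theta}.$$
Since $p^{-\theta}\ge e^{\theta(1-p)}=e^p\ge1+p$, the number $k_*=\exp(-(p^{-\theta}-1-p)/\theta)$ is at most $1$. By the last display, it is the fixed point.

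Next, $W_p(y)\le y$, with strict inequality for $y>p$. So $K(p)>1-p$, that is, $\Phi(p)>p$, and therefore $k_*>p$. Starting from $k_0=\infty$, monotonicity and continuity of $\Phi$ give $k_n\downarrow k_*$.

**Verification.** Put $V_n=W_{k_n}$ on $[0,1)$ and $V_n=1$ on $[1,\infty)$. Let $\xi$ have density $\theta y^{\theta-1}$ on $(0,1)$, so that $\mathbb E\xi=p$. We claim that
$$\mathbb EV_{n-1}(b\xi)\le W_{k_n}(pb)\qquad\text{for all }b\ge0.\tag{13}$$
For $b\le1$, Jensen's inequality bounds the left side by $W_{k_{n-1}}(pb)\le W_{k_n}(pb)$. For $b>1$, the left side equals
$$1-K(k_{n-1})\,b^{-\theta}=1-(1-p)\Big(\frac{k_n}{pb}\Big)^\theta\le W_{k_n}(pb),$$
with equality when $pb\ge k_n$.

Let $E\in\mathsf Z_\theta$. Then $E^\theta$ is unimodal with mode $0$. By Khinchine's theorem, $xE$ has the law of $B\xi$ for some $B\ge0$ independent of $\xi$, and $p\,\mathbb EB\le x$. By (13) and Jensen's inequality,
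$$\mathbb EV_{n-1}(xE)\le\mathbb EW_{k_n}(pB)\le W_{k_n}(x).$$
Equality holds when $B=\max\{x,k_n\}/p$ with probability $\min\{1,x/k_n\}$, and $B=0$ otherwise. The nonzero value exceeds $1$ because $k_n>p$, so (13) is indeed an equality there. Lemma 7 gives the result.

For $\theta=1$ we have $p=\frac12$ and $k_\infty=e^{-1/2}$. Then $W_{k_\infty}(\gamma)\le\sqrt e\,\gamma/2$, with equality for $\gamma\le e^{-1/2}$. ∎

## 7. What remains open

The proof of Theorem 1(b) gives no useful numerical value of $\gamma_0$, so part (a) is the bound to use in practice. Section 3.4 shows that $\gamma_0\le\frac12$. I conjecture that the supremum over all independent unimodal products is $\max\{\gamma/2,\gamma^2\}$.

Since $\mathsf D\subset\mathsf U\cap\mathsf T_1$ and $\mathsf{LD}\cup\mathsf{LUS}\subset\mathsf T_0$, Theorems 2 and 3 improve Ville's inequality at every finite horizon for $\mathsf D$, $\mathsf{LD}$ and $\mathsf{LUS}$ as well. I have not determined the exact values for these three subclasses at finite horizons $n\ge2$.
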